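\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}

\title[Sharp Growth of Convergence Radii]{Sharp Growth of Convergence
Radii for Eigenvalues of Tri--diagonal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the diagonal matrix with $L_{kk}=k^2,$ and let $B$ have
nonzero entries $B_{k,k+1}=B_{k+1,k}=k^\alpha,$ $\alpha<2.$ Denote by
$R_n$ the convergence radius of the Taylor series at $z=0$ of the
$n$-th eigenvalue of $L+zB.$ Adduci, Djakov and Mityagin conjectured
that $R_n\asymp n^{2-\alpha}.$ We prove that, with absolute constants,
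$$
c\,n^{2-\alpha}\le R_n\le C\,n^{2-\alpha}\quad\text{for all }\;
n\ge1,\;\;0\le\alpha<2.
$$
For $\alpha<0$ the conjecture is false: $R_n/n^2\to1/\|B\|.$ In the
Mathieu case $\alpha=0$ we show that Volkmer's lower bound is exact, so
that $R_n/n^2\to0.5104\ldots.$
\end{abstract}

\maketitle

\section{Introduction}

The perturbation series of an eigenvalue stops converging at a
singularity in the complex plane, typically a branching point where two
levels meet. The study of such points goes back to J. Meixner and
F. W. Sch\"afke \cite{MS} and to C. Bender and T. Wu \cite{BW}. In this
paper we find the order of growth of the convergence radii in the
tri--diagonal model of J. Adduci, P. Djakov and B. Mityagin
\cite{DM,ADM}.

The model is the family $L+zB$ in $\ell^2(\mathbb N),$ where
\begin{equation}\label{1.1}
L=\begin{bmatrix}
1^2&0&0&\cdot\\ 0&2^2&0&\cdot\\ 0&0&3^2&\cdot\\ \cdot&\cdot&\cdot&\cdot
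\end{bmatrix},\qquad
B=\begin{bmatrix}
0&b_1&0&\cdot\\ b_1&0&b_2&\cdot\\ 0&b_2&0&\cdot\\ \cdot&\cdot&\cdot&\cdot
\end{bmatrix}
\end{equation}
and
\begin{equation}\label{1.2}
b_k=k^\alpha,\qquad \alpha<2.
\end{equation}
Since $BL^{-1}$ is compact, $L+zB$ has compact resolvent for every $z.$
Near $z=0$ it has a unique analytic eigenvalue
$$
E_n(z)=\sum_{k=0}^\infty a_k(n)z^k,\qquad a_0(n)=n^2
$$
(see \cite[Chapter 7]{Kato}). We write $R_n$ for the convergence radius
of this series.

Let us recall some basic facts. The number $E_n(z)$ is an eigenvalue of
$L+zB$ in the whole disc $|z|<R_n$ (\cite{ADM}, Proposition 1 and the
paragraph after its proof). For real $x$ the operator $L+xB$ is
self--adjoint and bounded below. Its eigenvalues
$\lambda_1(x)<\lambda_2(x)<\cdots$ are simple, because an eigenvector
is determined by its first coordinate if $x\ne0.$ Hence they are real
analytic, and
\begin{equation}\label{1.3}
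E_n(x)=\lambda_n(x),\qquad -R_n<x<R_n.
\end{equation}
In particular the $a_k(n)$ are real. Conjugation by
$\operatorname{diag}((-1)^k)$ turns $B$ into $-B,$ so $E_n$ is even.
Finally, with $b_0=0,$
\begin{equation}\label{1.4}
a_2(n)=\frac{b_{n-1}^2}{2n-1}-\frac{b_n^2}{2n+1}.
\end{equation}

If $\alpha=0,$ then $L+zB$ is the matrix, in the basis $\{\sin kx\},$
of the Mathieu problem
\begin{equation}\label{1.5}
-y''+2z(\cos x)y=Ey,\qquad y(0)=y(\pi)=0.
\end{equation}
Here the bound $R_n\le Cn^2$ is due to Meixner and Sch\"afke
\cite{MS,MSW}, and the bound $R_n\ge cn^2$ to H. Volkmer \cite{V96}.
Let $\KK,\EE$ be the complete elliptic integrals, let
$\kappa_*\in(0,1)$ be the modulus for which $\KK=2\EE,$ and put
$$
t_*=\tfrac14\,\kappa_*\sqrt{1-\kappa_*^2}\;\KK(\kappa_*)^2=0.5104\ldots
\qquad(\kappa_*=0.9089\ldots).
$$
Volkmer later proved (\cite{V98}; see also \cite[\S28.6(i)]{DLMF}) that
\begin{equation}\label{1.6}
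\liminf_{n\to\infty}R_n/n^2\ge t_*\qquad\text{if }\alpha=0.
\end{equation}
(The usual Mathieu parameter is $q=4z,$ so his constant is
$4t_*=2.0418\ldots.$) Volkmer's results concern differential equations.
In \cite[Section 7.1]{DM} they are applied to the Whittaker--Hill
matrices, which are closely related to the case $\alpha=1.$

For general $\alpha$ the best estimates known to us are
$$
R_n\ge\tfrac18\,n^{1-\alpha}\quad(0\le\alpha<2),\qquad
R_n\le C_\alpha n^{2-\alpha}\quad(0\le\alpha<\tfrac{11}6,\;n\ge N_\alpha).
$$
The first is \cite[Proposition 4]{DM}. The second is the main theorem
of \cite{ADM}, and rests on a computation of
$a_2(n),\ldots,a_{12}(n).$ It is conjectured in \cite{ADM} that
\begin{equation}\label{1.7}
R_n\asymp n^{2-\alpha},
\end{equation}
both for $0\le\alpha<2$ and for $\alpha<0.$ We decide this conjecture
for every $\alpha<2.$ Our main theorem confirms it in the first range,
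uniformly in $\alpha.$

\begin{thm}\label{thm1}
There are absolute constants $c,C>0$ such that, under
\eqref{1.1} and \eqref{1.2},
\begin{equation}\label{1.8}
c\,n^{2-\alpha}\le R_n\le C\,n^{2-\alpha}
\qquad\text{for all }\;n\ge1,\;\;\alpha\in[0,2).
\end{equation}
\end{thm}

In the second range the conjectured upper bound holds, but \eqref{1.7}
does not.

\begin{thm}\label{thm2}
If $\alpha<0,$ then every $R_n$ is finite, and
$\displaystyle\lim_{n\to\infty}R_n/n^2=1/\|B\|.$
\end{thm}

At $\alpha=0$ we prove the upper bound which matches \eqref{1.6}.

\begin{thm}\label{thm3}
If $\alpha=0,$ then $\limsup R_n/n^2\le t_*.$ Consequently, by
\eqref{1.6}, $\displaystyle\lim_{n\to\infty}R_n/n^2=t_*.$
\end{thm}

The upper bound in \eqref{1.8} is proved in Section~\ref{sec2}; the
only coefficient we have to know is \eqref{1.4}. The lower bound is the
harder part, since for $|z|\asymp n^{2-\alpha}$ the entries of $zB$
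near the $n$-th row are of order $n^2,$ while the eigenvalues of $L$
are only about $2n$ apart. In Section~\ref{sec3} we prove an
approximate Hill formula for tri--diagonal determinants whose entries
depend analytically on the index, and in Section~\ref{sec4} we deduce
the lower bound from it. Theorems \ref{thm2} and \ref{thm3} are proved
in Sections \ref{sec5} and \ref{sec6}.

\section{An upper bound for $R_n$}\label{sec2}

As in \cite{MS,ADM}, we start from the quadratic form of $L+zB$ on an
eigenvector. After division by $z$ its imaginary part has a fixed sign
in the upper half--disc, so the classical coefficient estimate for
typically real functions \cite{Rog} applies. (The analogous Herglotz
property of eigenvalues under positive perturbations is well known; see
\cite[Section 5.2]{BH}.)

\begin{lem}\label{lem4}
If $\alpha<2$ and $0<\rho<R_n,$ then
\begin{equation}\label{2.1}
|a_k(n)|\,\rho^k\le(k-1)\left(n^2-a_2(n)\rho^2\right),\qquad k\ge3.
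\end{equation}
\end{lem}

\begin{proof}
Let $z=\rho e^{i\theta},$ $0\le\theta\le\pi,$ and let $g$ be a unit
eigenvector for $E_n(z).$ Then
$E_n(z)/z=\langle Lg,g\rangle/z+\langle Bg,g\rangle,$ where
$\langle Lg,g\rangle>0$ and $\langle Bg,g\rangle$ is real. Therefore
the function
$$
U(\theta)=-\rho\im\frac{E_n(z)}z
=(n^2-a_2(n)\rho^2)\sin\theta-\sum_{k\ge3}a_k(n)\rho^k\sin(k-1)\theta
$$
is nonnegative. Since $|\sin(k-1)\theta|\le(k-1)\sin\theta,$ we get
$$
\left|\int_0^\pi U(\theta)\sin(k-1)\theta\,d\theta\right|
\le(k-1)\int_0^\pi U(\theta)\sin\theta\,d\theta,
$$
which is \eqref{2.1}.
\end{proof}

In the rest of this section $0\le\alpha<2.$ We set
\begin{equation}\label{2.2}
h_n(\zeta)=n^{-2}E_n(n^{2-\alpha}\zeta)=1+A_n(\alpha)\zeta^2+\cdots.
\end{equation}
By \eqref{1.4}, $A_1(\alpha)=-1/3$ and
$$
A_n(\alpha)=\frac{n^2}{4n^2-1}
\left[(2n+1)\left(1-\frac1n\right)^{2\alpha}-(2n-1)\right],\qquad n\ge2.
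$$
These functions are continuous on $[0,2],$ and
\begin{equation}\label{2.3}
A_n(\alpha)\to\frac12-\alpha\;\text{ uniformly on }[0,2],\qquad
A_n(1)=\frac{1-2n^2}{4n^2-1}>-\frac12.
\end{equation}

\begin{lem}\label{lem5}
If $0<\zeta<R_nn^{\alpha-2},$ then for all $m,Y\in\mathbb N$
\begin{equation}\label{2.4}
-(2\zeta)^{\frac2{2-\alpha}}\le h_n(\zeta)
\le(Y+m+1)^2-2\left(1-\frac1m\right)\zeta Y^\alpha.
\end{equation}
\end{lem}

\begin{proof}
We use \eqref{1.3} with $x=n^{2-\alpha}\zeta.$ Since
$|\langle Bg,g\rangle|\le2\sum k^\alpha|g_k|^2,$ we have
$h_n(\zeta)\ge\inf_{y>0}(y^2-2\zeta y^\alpha).$ The expression under
the infimum is negative only if $y<(2\zeta)^{1/(2-\alpha)},$ and the
left inequality follows.

For $0\le i<n,$ take the unit vector with coordinates $(-1)^k/\sqrt m$
if $0\le k-Yn-i(m+1)<m,$ and zero otherwise. The supports of these $n$
vectors lie in $[Yn,(Y+m+1)n],$ and any two are separated by at least
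one index. So the form of $L+xB$ on their span is diagonal, with
entries at most $(Y+m+1)^2n^2-2x(1-1/m)(Yn)^\alpha.$ The min--max
principle gives the right inequality.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm1}]
Suppose that there is no such $C.$ Then there are pairs
$(n_j,\alpha_j)$ and numbers $\sigma_j\to\infty$ for which the
corresponding radii exceed $\sigma_jn_j^{2-\alpha_j}.$ Passing to a
subsequence, we may assume that $\alpha_j\to\beta\in[0,2]$ and that
$n_j$ is constant or tends to infinity. By \eqref{2.3},
$A_{n_j}(\alpha_j)$ has a finite limit $A,$ and $A\ge-1/2$ if
$\beta=1.$

By Lemma \ref{lem4}, the coefficient of $\zeta^k,$ $k\ge3,$ in
$h_{n_j}$ has modulus at most
$(k-1)(1+|A_{n_j}(\alpha_j)|\sigma_j^2)\sigma_j^{-k}.$ Hence
$h_{n_j}(\zeta)\to1+A\zeta^2$ for every $\zeta,$ and \eqref{2.4} gives
\begin{equation}\label{2.5}
1+A\zeta^2\le(Y+m+1)^2-2(1-1/m)\,\zeta Y^\beta,
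\qquad\zeta>0,\;\;m,Y\in\mathbb N.
\end{equation}
If $\beta>1,$ this fails for $m=2$ and $\zeta=Y\to\infty.$ If
$\beta=1,$ then $m=8$ and $\zeta=Y\to\infty$ give $A\le-3/4,$ a
contradiction. If $\beta<1,$ then $m=2,$ $Y=1$ and $\zeta\to\infty$
give $A<0.$ But \eqref{2.4} also implies
$1+A\zeta^2\ge-(2\zeta)^{2/(2-\beta)},$ which is impossible for large
$\zeta$ because $2/(2-\beta)<2.$
\end{proof}

\section{A formula for tri--diagonal determinants}\label{sec3}

For numbers $p_a,p_{a+1},\ldots,p_b$ let
\begin{equation}\label{3.1}
D(p_a,\ldots,p_b)=\sum_{I}\prod_{j\in I}(-p_j),
\end{equation}
where $I$ runs over the subsets of $\{a,\ldots,b\}$ which contain no
two consecutive integers. This is the determinant of a tri--diagonal
matrix with unit diagonal, in which the products of opposite
off--diagonal entries are the $p_j.$

The next proposition is modelled on Hill's evaluation of his infinite
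determinant \cite[\S19.42]{WW}, where a periodic function with simple
poles is expressed through cotangents. Our determinant is not periodic.
We show that Hill's argument nevertheless works for the first $N$
Taylor coefficients in a coupling parameter, and we control the
remainder by the Schwarz lemma.

\begin{prop}\label{prop6}
There is an absolute constant $\eps_0>0$ with the following property.
Let $N\in\mathbb N,$ $0<\eps\le\eps_0$ and $|s|<N.$ Let $w(t)$ be
analytic for $|t|<4N,$ with $|w|\le\eps N^2.$ Put
$$
p(t)=\frac{w(t)}{(t-s)(t+1-s)},\qquad p_j=p(j)\;\text{ for }|j|<4N,
$$
and let $p_{-4N},p_{4N}$ be any numbers of modulus at most $\eps.$ Then
there are numbers $\Phi,\Theta$ such that $|\Theta|\le32\eps N$ and
\begin{equation}\label{3.2}
\left|e^{-\Phi}D(p_{-4N},\ldots,p_{4N})\sin\pi s-\sin\pi(s+\Theta)\right|
\le2^{-N}.
\end{equation}
(At integer $s$ the product $D\sin\pi s$ is defined by continuity.) If
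$s,w,p_{\pm4N}$ depend analytically on parameters, then so do $\Phi$
and $\Theta.$ Both vanish if $w=0$ and $p_{\pm4N}=0.$
\end{prop}

\begin{proof}
Let $\Delta(u)=D(up_{-4N},\ldots,up_{4N}).$ The sign $\equiv$ will mean
that two power series in $u$ agree up to and including $u^N.$

{\em Step 1. Definition of $\Phi$ and $\Theta.$} Define polynomials
$\ell_m$ by the formal expansion
$$
\log\left(1-\cfrac{ux_1}{1-\cfrac{ux_2}{1-\cdots}}\right)
=\sum_{m\ge1}\ell_m(x_1,\ldots,x_m)u^m.
$$
If all $|ux_i|\le1/4,$ then by induction every finite fraction of this
form differs from $1$ by at most $1/2,$ so its logarithm has modulus
less than $1.$ Cauchy's inequality gives
\begin{equation}\label{3.3}
|\ell_m(x_1,\ldots,x_m)|\le(4\eps)^m\qquad\text{if all }|x_i|\le\eps.
\end{equation}
The recurrence
$D(x_j,\ldots,x_b)=D(x_{j+1},\ldots,x_b)-x_jD(x_{j+2},\ldots,x_b)$
shows that the quotient of two consecutive determinants is such a
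fraction. Therefore, with $x_j=0$ for $j>b,$
\begin{equation}\label{3.4}
\log D(ux_a,\ldots,ux_b)
=\sum_{m\ge1}u^m\sum_{j=a}^b\ell_m(x_j,\ldots,x_{j+m-1}).
\end{equation}

For $1\le m\le N$ let
$$
f_m(t)=\ell_m(p(t),p(t+1),\ldots,p(t+m-1)).
$$
This function is meromorphic for $|t|<3N+1.$ Its poles are among the
points $s-\nu,$ $0\le\nu\le m,$ which lie in $|t|<2N.$ Let $\Gamma$ be
the circle $|t|=3N+\frac12,$ put $p_j=0$ for $j>4N,$ and set
\begin{align*}
\theta_m&=-\frac1{2\pi i}\int_\Gamma f_m(t)\,dt,\\
\phi_m&=\frac1{2i}\int_\Gamma f_m(t)\cot\pi t\,dt
+\sum_{3N<|j|\le4N}\ell_m(p_j,\ldots,p_{j+m-1}).
\end{align*}
All denominators $t+\nu-s$ and $j+\nu-s$ which occur here have modulus
at least $N,$ so all arguments of $\ell_m$ have modulus at most $\eps.$
Moreover, $\cot\pi t$ is bounded on $\Gamma$ by an absolute constant.
By \eqref{3.3},
\begin{equation}\label{3.5}
|\theta_m|\le4N(4\eps)^m,\qquad|\phi_m|\le C_1N(4\eps)^m
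\end{equation}
with an absolute $C_1.$ We define
$$
\theta(u)=\sum_{m=1}^N\theta_mu^m,\quad
\phi(u)=\sum_{m=1}^N\phi_mu^m,\qquad
\Theta=\theta(1),\quad\Phi=\phi(1).
$$
If $\eps\le1/8,$ then all assertions except \eqref{3.2} are now clear.
By continuity, it is enough to prove \eqref{3.2} for
$s\notin\mathbb Z.$

{\em Step 2. Summation by residues.} Put
$$
Q_m(X)=-\pi\sum_{\nu=0}^m\Res_{t=s-\nu}
\left[f_m(t)\,\frac{X-\tan\pi(t-s)}{1+X\tan\pi(t-s)}\right].
$$
The Taylor coefficients of the fraction at $t=s-\nu$ are polynomials in
$X,$ so $Q_m$ is a polynomial. For $X=\pm i$ the fraction is
identically $\pm i.$ Hence
\begin{equation}\label{3.6}
Q_m(\pm i)=\pm i\pi\theta_m.
\end{equation}
For $X=\cot\pi s$ the fraction equals $\cot\pi t,$ and the residue
theorem gives
$$
\sum_{|j|\le3N}f_m(j)=\frac1{2i}\int_\Gamma f_m(t)\cot\pi t\,dt
+Q_m(\cot\pi s).
$$
In view of \eqref{3.4}, this means that
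\begin{equation}\label{3.7}
\Delta(u)\equiv e^{\phi(u)}G(u,\cot\pi s),\qquad
G(u,X):=\exp\sum_{m=1}^NQ_m(X)u^m.
\end{equation}

{\em Step 3. The coefficients of $u,\ldots,u^N$ in $G(u,X)$ have degree
at most one in $X.$} For $0<|\tau|<1/4$ consider the auxiliary
determinant
$$
\Delta_\tau(u)=D(ux_{-N},\ldots,ux_{N-1}),\qquad
x_j=p(s+\tau+j)=\frac{w(s+\tau+j)}{(\tau+j)(\tau+j+1)}.
$$
Only $x_{-1}$ and $x_0$ can be singular at $\tau=0.$ Their poles are
simple, and no product in \eqref{3.1} contains both of them. Thus the
coefficients of $\Delta_\tau(u)$ have at most simple poles at $\tau=0.$

Now apply \eqref{3.4} to $\Delta_\tau.$ For $m\le N,$ the terms which
involve $x_{-1}$ or $x_0$ are $f_m(s+\tau-\nu),$ $0\le\nu\le m.$ The
other terms are analytic at $\tau=0.$ For $X=-\cot\pi\tau$ the fraction
in Step 2 equals $\cot\pi(t-s-\tau),$ so
\begin{multline*}
\sum_{\nu=0}^mf_m(s+\tau-\nu)-Q_m(-\cot\pi\tau)\\
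=\sum_{\nu=0}^m\frac1{2i}\int_{|t-s+\nu|=1/4}
f_m(t)\cot\pi(t-s-\tau)\,dt.
\end{multline*}
The right side is analytic at $\tau=0.$ Consequently
$G(u,-\cot\pi\tau)\equiv\Delta_\tau(u)M_\tau(u),$ where the
coefficients of the series $M_\tau$ are analytic at $\tau=0.$ The
coefficients of $u,\ldots,u^N$ in $G(u,-\cot\pi\tau)$ therefore have at
most simple poles at $\tau=0,$ which proves the claim.

By \eqref{3.6}, $G(u,\pm i)=e^{\pm i\pi\theta(u)}.$ A polynomial of
degree at most one is determined by its values at $\pm i,$ so
$G(u,X)\equiv\cos\pi\theta(u)+X\sin\pi\theta(u).$ Now \eqref{3.7} shows
that the entire function
$$
\Psi(u)=e^{-\phi(u)}\Delta(u)\sin\pi s-\sin\pi(s+\theta(u))
$$
has a zero of order at least $N+1$ at $u=0.$

{\em Step 4. The remainder.} Let $|u|=1/(8\eps).$ By \eqref{3.5},
$|\theta(u)|\le4N$ and $|\phi(u)|\le C_1N.$ Put
$$
\Pi(s)=\prod_{-4N<j\le4N}\frac{j-s}N.
$$
By \eqref{3.1}, $\Delta(u)\Pi(s)$ is a sum of at most $2^{8N+1}$
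products. Each of them consists of factors $-uw(j)/N^2$ or
$-up_{\pm4N},$ of modulus at most $1,$ and of at most $8N$ factors
$(j-s)/N,$ of modulus at most $5.$ Hence
$|\Delta(u)\Pi(s)|\le2\cdot10^{8N}.$ The entire function
$\sin\pi s/\Pi(s)$ is bounded by $e^{5\pi N}$ on the circle $|s|=5N,$
and therefore inside it.

Altogether, $|\Psi(u)|\le e^{C_2N}$ for $|u|=1/(8\eps),$ with an
absolute $C_2>0.$ Choose $\eps_0=e^{-C_2}/16.$ The Schwarz lemma gives
$$
|\Psi(1)|\le e^{C_2N}(8\eps)^{N+1}\le2^{-N},
$$
which is \eqref{3.2}.
\end{proof}

\section{A lower bound for $R_n$}\label{sec4}

Let $n\ge64$ and $N=\lfloor n/8\rfloor,$ so that $N\ge8$ and
$n\le16N.$ Put $k_-=n-4N$ and $k_+=n+4N+1.$ We denote by $L_-,B_-$ the
blocks of $L,B$ with indices $k\le k_-,$ and by $L_+,B_+$ the blocks
with indices $k\ge k_+.$ We write
$$
E=(n+s)^2,\quad|s|<N,\qquad d_k=k^2-E=(k-n-s)(k+n+s).
$$
If $|k-n|\ge3N,$ then $|k-n-s|\ge\frac23|k-n|\ge(k+n)/18$ and
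$|k+n+s|\ge\frac78(k+n).$ Thus
\begin{equation}\label{4.1}
|d_k|\ge(k+n)^2/24,\qquad|k-n|\ge3N.
\end{equation}

\begin{prop}\label{prop7}
Let $\alpha<2,$ $8\le r\le N,$ $\rho>0$ and $0<\gamma<1.$ Suppose that
\begin{gather}
\label{4.2}
\rho\,\|B_\pm(L_\pm-E)^{-1}\|\le\gamma\qquad\text{for }|s|<r,\\
\label{4.3}
\eps:=\frac{576\cdot4^{|\alpha|}}{1-\gamma}\,\rho^2n^{2\alpha-4}
\le\min\left(\eps_0,\frac r{256N}\right).
\end{gather}
Then:

(a) $R_n\ge\rho,$ and for $|z|<\rho$ we have $E_n(z)=(n+s(z))^2$ with
$|s(z)|<r/4;$

(b) for $-\rho<x<\rho$ the operator $L+xB$ has no eigenvalues in the
interval $(E_n(x),E_n(x)+n/4].$

The same is true for the matrix obtained from $B$ by replacing $b_1$
with $0.$
\end{prop}

\begin{proof}
The entry $b_1$ enters the argument only through \eqref{4.2}, so both
matrices are treated at once. Let $|z|<\rho$ and $|s|<r.$ By
\eqref{4.1} and \eqref{4.2}, the operators $L_\pm+zB_\pm-E$ are
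invertible, and the functions
$$
g_\pm=\langle(L_\pm+zB_\pm-E)^{-1}e_{k_\pm},e_{k_\pm}\rangle
$$
are analytic in $(s,z),$ with $|g_\pm|\le24(1-\gamma)^{-1}n^{-2}.$ Here
$e_k$ is the $k$-th unit vector.

We eliminate the two outer blocks from $(L+zB-E)f=0.$ What remains is
the block of $L+zB-E$ with indices $k_-<k<k_+,$ with
$z^2b_{k_-}^2g_-$ subtracted from its first diagonal entry and
$z^2b_{k_+-1}^2g_+$ from its last one. So $E$ is an eigenvalue of
$L+zB$ if and only if the determinant of this finite matrix vanishes.
The determinant equals
$$
D(p_{-4N},\ldots,p_{4N})\prod_{k_-<k<k_+}d_k,
$$
where
$$
p_{-4N}=\frac{z^2b_{k_-}^2g_-}{d_{k_-+1}},\qquad
p_{4N}=\frac{z^2b_{k_+-1}^2g_+}{d_{k_+-1}},\qquad
p_j=\frac{z^2b_{n+j}^2}{d_{n+j}d_{n+j+1}}\quad(|j|<4N).
$$
These numbers have the form required in Proposition \ref{prop6}, with
$$
w(t)=\frac{z^2(n+t)^{2\alpha}}{(2n+t+s)(2n+t+1+s)}.
$$
For $|t|\le4N\le n/2$ we have
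$|(n+t)^{2\alpha}|\le4^{|\alpha|}n^{2\alpha},$ and both factors in the
denominator have modulus at least $n.$ Hence
$|w|\le4^{|\alpha|}\rho^2n^{2\alpha-2}\le\eps N^2.$ By \eqref{4.1},
also $|p_{\pm4N}|\le\eps.$

Proposition \ref{prop6} and \eqref{4.3} now give analytic functions
$\Theta(s,z)$ and $F(s,z)=e^{-\Phi}D\sin\pi s$ such that
\begin{equation}\label{4.4}
|\Theta|\le r/8,\qquad|F-\sin\pi(s+\Theta)|\le1/4.
\end{equation}
The quotient $\sin\pi s/\prod d_k$ is analytic and has no zeros for
$|s|<N.$ Therefore $(n+s)^2$ is an eigenvalue of $L+zB$ if and only if
$F(s,z)=0.$

If $|y|<1,$ then $|\Theta-y|<r/4.$ By Rouch\'e's theorem the equation
$s+\Theta(s,z)=y$ has exactly one root $s=\sigma(y,z)$ in $|s|<r.$ This
root is simple, hence analytic in $(y,z),$ and $|\sigma|<r/4.$ By
\eqref{4.4},
$$
|F(\sigma(y,z),z)-\sin\pi y|\le1/4.
$$
Since $|\sin\pi y|\ge2|y|$ for $|y|\le1/2,$ a second application of
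Rouch\'e's theorem shows that $F(\sigma(\cdot,z),z)$ has exactly one
zero $y(z)$ in $|y|<1/2.$ It is simple, hence analytic for $|z|<\rho,$
and $|y(z)|\le1/8.$ Put $s(z)=\sigma(y(z),z).$ At $z=0$ we have
$\Theta=0$ and $F=\sin\pi s,$ so $s(0)=0.$ Thus $(n+s(z))^2$ is an
eigenvalue which is analytic for $|z|<\rho$ and equals $n^2$ at $z=0.$
It coincides with $E_n(z),$ which proves (a).

For real $x$ the number $s(x)$ is real. Let $s(x)<s\le s(x)+1/4.$
Cauchy's inequality and \eqref{4.4} give $|\partial_s\Theta|\le1/4$ in
the disc of radius $r/2,$ so
$$
|s+\Theta(s,x)|\le\tfrac18+\tfrac54\cdot\tfrac14<\tfrac12.
$$
By the uniqueness of $\sigma$ and of $y(x),$ we have $F(s,x)\ne0.$
Since $(n+s(x)+1/4)^2\ge E_n(x)+n/4,$ this proves (b).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm1}]
Let $0\le\alpha<2$ and $n\ge64.$ The operator $B_\pm(L_\pm-E)^{-1}$ is
a sum of two weighted shifts, so by \eqref{4.1}
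$$
\|B_\pm(L_\pm-E)^{-1}\|\le48\sup_k\frac{k^\alpha}{(k+n)^2}
\le48\,n^{\alpha-2}.
$$
Thus \eqref{4.2} and \eqref{4.3} hold with $r=N,$ $\gamma=1/2$ and
$\rho=cn^{2-\alpha},$ where $c>0$ is a small absolute constant. Hence
$R_n\ge cn^{2-\alpha}.$

Let $n<64.$ On the circle $|E-n^2|=1$ we have $|k^2-E|\ge1$ for all
$k,$ so $k^2\le(n^2+2)|k^2-E|$ and $\|B(L-E)^{-1}\|\le2n^2+4.$ The
Riesz projector of $L+zB$ for this circle is then analytic and of rank
one for $|z|<1/(2n^2+4).$ Therefore $R_n\ge1/(2n^2+4),$ and it remains
to decrease $c.$ Theorem \ref{thm1} is proved.
\end{proof}

\section{The case $\alpha<0$}\label{sec5}

Now $B$ is compact. Put $\mu=\|B\|,$ and let $\tilde B$ be the matrix
$B$ with $b_1$ replaced by $0.$ The reason for Theorem \ref{thm2} is
that the top eigenvector of $B$ is almost an eigenvector of $L+xB,$
with the eigenvalue $\mu x.$ This level reaches $n^2$ at $x=n^2/\mu.$

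\begin{lem}\label{lem8}
Let $0<t<1/\|B\|.$ For large $n$ the conclusions of Proposition
\ref{prop7} hold with $\rho=tn^2$ and some $r=o(n).$ In particular,
$R_n\ge tn^2$ for large $n,$ and $E_n(z)/n^2\to1$ uniformly for
$|z|<tn^2.$ The same is true for $\tilde B$ if $0<t<1/\|\tilde B\|.$
\end{lem}

\begin{proof}
Fix $\gamma\in(t\|B\|,1)$ and take $r=n^{1-\delta},$ where
$\delta=\min(|\alpha|,1/2).$ Then $\eps=O(n^{2\alpha}),$ so \eqref{4.3}
holds for large $n.$ Since $\|B_+\|=O(n^\alpha),$ \eqref{4.1} gives
$\rho\|B_+(L_+-E)^{-1}\|\to0.$ For the other block we use the identity
$$
B_-(L_--E)^{-1}=E^{-1}\left(B_-L_-(L_--E)^{-1}-B_-\right).
$$
Here $\|B_-L_-\|=O(1+n^{2+\alpha})=o(n^2),$
$\|(L_--E)^{-1}\|\le24n^{-2},$ and $E/n^2\to1$ uniformly for $|s|<r.$
Hence $\rho\|B_-(L_--E)^{-1}\|\le t\|B\|+o(1),$ and \eqref{4.2} holds
for large $n.$ The proof for $\tilde B$ is the same.
\end{proof}

\begin{lem}\label{lem9}
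There is a unit vector $v\in\operatorname{Dom}(L)$ with $Bv=\mu v.$
Moreover, $\|\tilde B\|<\mu.$
\end{lem}

\begin{proof}
Each of $B,\tilde B$ is compact, self--adjoint and unitarily equivalent
to its negative, so its norm is an eigenvalue. The equation
$\mu v_k=b_{k-1}v_{k-1}+b_kv_{k+1}$ shows that a bound $v_k=O(k^\beta)$
implies $v_k=O(k^{\beta+\alpha}).$ Thus $v_k$ decays faster than any
power of $k.$

Let $\tilde B\tilde v=\|\tilde B\|\tilde v$ and $\|\tilde v\|=1.$ Then
$\tilde v_1=0,$ so $\|\tilde B\|=\langle B\tilde v,\tilde v\rangle
\le\mu.$ In the case of equality $\tilde v$ would be an eigenvector of
$B$ with zero first coordinate, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $R_n=\infty,$ then $E_n(z)=n^2+a_2(n)z^2$ by Lemma \ref{lem4}. Since
$a_2(n)\ne0$ by \eqref{1.4}, this contradicts the inequality
$|\lambda_n(x)-n^2|\le\mu|x|.$ So every $R_n$ is finite.

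By Lemma \ref{lem8}, $\liminf R_n/n^2\ge1/\mu.$ Suppose that
$\limsup R_n/n^2>1/\mu.$ By Lemma \ref{lem9} we can choose
$$
1/\mu<t<t_1<1/\|\tilde B\|
$$
so that $R_n>t_1n^2$ for infinitely many $n.$ We consider only such
$n.$ By \eqref{1.4}, $a_2(n)=O(n^{2\alpha-2}),$ so Lemma \ref{lem4}
shows that the functions $n^{-2}E_n(n^2\zeta)$ are locally uniformly
bounded for $|\zeta|<t_1.$ By Lemma \ref{lem8} they tend to $1$ near
$\zeta=0.$ By Vitali's theorem they do so locally uniformly in the
whole disc. Differentiating and using \eqref{1.3}, we get
\begin{equation}\label{5.1}
\max_{0\le x\le tn^2}|\lambda_n'(x)|\to0.
\end{equation}

Let $\tilde\lambda_2(x)<\tilde\lambda_3(x)<\cdots$ be the eigenvalues
of the matrix $L+xB$ with its first row and column deleted. They are
simple and real analytic, and $\tilde\lambda_k(0)=k^2.$ Together with
the number $1$ they form the spectrum of $L+x\tilde B.$ By the min--max
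principle,
\begin{equation}\label{5.2}
\lambda_{k-1}(x)\le\tilde\lambda_k(x)\le\lambda_k(x).
\end{equation}
Lemma \ref{lem8}, applied to $\tilde B$ and $t_1,$ shows that for large
$n,$ uniformly for $0\le x\le tn^2,$
\begin{equation}\label{5.3}
\tilde\lambda_n(x)=n^2(1+o(1)),\qquad
\tilde\lambda_{n+1}(x)\ge\tilde\lambda_n(x)+n/4.
\end{equation}
Since $\mu t>1,$ for large $n$ there is $x_n\in(0,tn^2)$ with
$\mu x_n=\tilde\lambda_n(x_n)+n/8.$ By \eqref{5.2} and \eqref{5.3},
$$
|\lambda_k(x_n)-\mu x_n|\ge n/8\qquad\text{for all }k\ne n.
$$
On the other hand, $(L+x_nB-\mu x_n)v=Lv.$ Let $g$ be a unit
eigenvector for $\lambda_n(x_n).$ By the spectral theorem, the
component of $v$ orthogonal to $g$ has norm at most $8\|Lv\|/n.$
Therefore
$$
\lambda_n'(x_n)=\langle Bg,g\rangle\to\langle Bv,v\rangle=\mu>0,
$$
which contradicts \eqref{5.1}.
\end{proof}

\section{The case $\alpha=0$}\label{sec6}

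Inside its disc of convergence $E_n(z)$ is real on the imaginary axis.
We shall see that for large $\tau$ the problem \eqref{1.5} with
$z=i\tau$ has no positive eigenvalues below a certain multiple of
$\tau.$ This reflects the known tree--like shape of the semiclassical
spectrum for the potential $i\cos x;$ see \cite{GS}. The Wronskian
identity \eqref{6.2} below is a form of the functional relations for
the modified Mathieu equation (compare \cite{Zam}).

For $w>0,$ with principal square roots, put
\begin{align*}
J(w)&=\frac1\pi\int_0^\pi\sqrt{w-2i\cos x}\,dx
=\frac2\pi\int_0^{\pi/2}\re\sqrt{w+2i\cos x}\,dx,\\
S(w)&=\lim_{T\to\infty}\left(\int_0^T\re\sqrt{w+2i\cosh\xi}\,d\xi
-\sqrt2\,e^{T/2}\right).
\end{align*}
Both functions are continuous and strictly increasing.

\begin{lem}\label{lem10}
There is $w_*>0$ such that $S(w_*)=0$ and $J(w_*)=t_*^{-1/2}.$
\end{lem}

\begin{proof}
Write $w=\omega^2(\kappa^2-\kappa'^2),$ where
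$1/\sqrt2<\kappa<1,$ $\kappa'=\sqrt{1-\kappa^2}$ and
$\omega=(\kappa\kappa')^{-1/2}.$ For $c\ge0$ let $\sqrt{w+2ic}=v+iu.$
Then $v^2=u^2+w$ and $c=uv,$ so
$$
v\,dc=(2u^2+w)\,du,\qquad
c^2-1=(u^2+\omega^2\kappa^2)(u^2-\omega^2\kappa'^2).
$$
Note that $2u^2+w=2(u^2+\omega^2\kappa^2)-\omega^2.$ In both integrals
the integrand is $v\,dc/\sqrt{|c^2-1|}.$ The substitution
$u=\omega\kappa'\cos\varphi$ gives
$$
J(w)=\frac{2\omega}\pi\left(2\EE(\kappa')-\KK(\kappa')\right).
$$
In the integral for $S$ we put $u=\omega\kappa'/\cos\varphi$ and
$\delta=(1-\kappa^2\sin^2\varphi)^{1/2}.$ The integrand becomes
$$
\omega\left(\frac{2\delta}{\cos^2\varphi}-\frac1\delta\right)d\varphi
=d(2\omega\delta\tan\varphi)+\omega\left(\frac1\delta-2\delta\right)d\varphi.
$$
At the upper limit
$2\omega\delta\tan\varphi=2u+o(1)=\sqrt2e^{T/2}+o(1).$ Hence
$$
S(w)=\omega\left(\KK(\kappa)-2\EE(\kappa)\right),
$$
which vanishes at $\kappa=\kappa_*.$ At this point Legendre's relation
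$$
\EE(\kappa)\KK(\kappa')+\EE(\kappa')\KK(\kappa)
-\KK(\kappa)\KK(\kappa')=\pi/2
$$
gives $2\EE(\kappa')-\KK(\kappa')=\pi/\KK(\kappa).$ Thus
$J=2\omega/\KK(\kappa_*)=t_*^{-1/2}.$
\end{proof}

\begin{lem}\label{lem11}
Let $\tau_j\to+\infty,$ and let $w_j$ be real numbers with
$w_j\to w_\infty>0.$ If $w_j\tau_j$ is an eigenvalue of \eqref{1.5}
with $z=i\tau_j$ for every $j,$ then $w_\infty\ge w_*.$
\end{lem}

\begin{proof}
We omit the index $j.$ All solutions of the equation
$y''=\tau(2i\cos x-w)y$ are entire. In the variable
$\eta=\sqrt\tau\,e^{-i\pi/4}e^{-ix/2}$ the equation reads
$$
y_{\eta\eta}+\eta^{-1}y_\eta
=4\left(1+w\tau\eta^{-2}-\tau^2\eta^{-4}\right)y.
$$
It has an irregular singular point of rank one at infinity. So (see
\cite[Chapter 7, \S2]{Olver}) there is a solution $f$ such that
\begin{equation}\label{6.1}
f\sim\eta^{-1/2}e^{-2\eta},\quad f_\eta\sim-2\eta^{-1/2}e^{-2\eta}
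\qquad(\eta\to\infty,\;|\arg\eta|\le\pi/2).
\end{equation}
We regard $f$ as a function of $x,$ and write $W(f,g)=fg'-f'g$ and
$f_1(x)=f(x-2\pi).$ The shift by $-2\pi$ multiplies $\eta$ by
$e^{i\pi}.$ On the line $\re x=\pi/2$ we have $\arg\eta=-\pi/2,$ so
\eqref{6.1} describes both $f$ and $f_1$ there. Since
$d\eta/dx=-i\eta/2,$ we find that $|W(f,f_1)|=2.$

The eigenfunction $y$ is odd about $0$ and about $\pi,$ hence
$2\pi$--periodic. Therefore $W(y,f)=W(y,f_1),$ and $f-f_1$ is a
multiple of $y.$ In particular it is odd, that is,
$f_1(x)=f(x)+f(-x)-f(-x-2\pi).$ We take the Wronskian with $f,$ and
evaluate the last two terms at $x=0$ and $x=-\pi$ respectively. This
gives
\begin{equation}\label{6.2}
|f(-\pi)f'(-\pi)-f(0)f'(0)|=1.
\end{equation}

The functions $\psi_-(\xi)=f(i\xi)$ and $\psi_+(\xi)=f(-\pi+i\xi)$
satisfy
$$
\psi_\pm''=\tau V_\pm\psi_\pm,\qquad V_\pm=w\pm2i\cosh\xi,\qquad\xi\ge0.
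$$
On these rays $\eta=\sqrt\tau e^{\pm i\pi/4}e^{\xi/2},$ so by
\eqref{6.1} they are the decaying solutions. We have
$\re\sqrt{V_\pm}>0.$ Also $|V_\pm'|,|V_\pm''|\le2\cosh\xi\le|V_\pm|,$
so $\int_0^\infty|V_\pm^{-1/4}(V_\pm^{-1/4})''|\,d\xi$ is bounded
independently of $w.$ By the Liouville--Green theorem
\cite[Chapter 6, Theorem 11.1]{Olver}, uniformly for $\xi\ge0,$
\begin{align*}
\psi_\pm&=(\tau V_\pm)^{-1/4}e^{-\sqrt\tau\chi_\pm}
\left(1+O(\tau^{-1/2})\right),\\
\psi_\pm'&=-(\tau V_\pm)^{1/4}e^{-\sqrt\tau\chi_\pm}
\left(1+O(\tau^{-1/2})\right),
\end{align*}
where $\chi_\pm'=\sqrt{V_\pm}.$ The normalization \eqref{6.1} means
that $\chi_\pm(\xi)-2e^{\pm i\pi/4}e^{\xi/2}\to0$ as $\xi\to\infty,$ so
$\re\chi_\pm(0)=-S(w).$ Thus both products in \eqref{6.2} have modulus
$e^{2\sqrt\tau S(w)}(1+o(1)).$ If $w_\infty<w_*,$ then
$S(w_\infty)<0$ and they tend to zero, which contradicts \eqref{6.2}.
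\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that $R_n>t_1n^2$ for some $t_1>t_*$ and infinitely many $n.$
By Lemma \ref{lem4} and \eqref{2.3}, a subsequence of the corresponding
functions \eqref{2.2} converges locally uniformly for $|\zeta|<t_1.$
Its limit $h$ is real on the imaginary axis, and $h(0)=1.$

For real $\zeta$ with $|\zeta|<1/4$ we have
$|h_n(\zeta)-1|\le2|\zeta|,$ so
$h_n(\zeta)-2\zeta\cos x\ge1-4|\zeta|>0.$ The $n$-th eigenfunction
satisfies $y''+n^2(h_n(\zeta)-2\zeta\cos x)y=0$ and has $n-1$ zeros in
$(0,\pi).$ By the Liouville--Green approximation, the number of these
zeros is
$\frac n\pi\int_0^\pi\sqrt{h_n(\zeta)-2\zeta\cos x}\,dx+O(1).$ Hence
\begin{equation}\label{6.3}
\frac1\pi\int_0^\pi\sqrt{h(\zeta)-2\zeta\cos x}\,dx=1.
\end{equation}

Let $[0,t_2)$ be the largest subinterval of $[0,t_1)$ which starts at
$0$ and on which $h(it)>0.$ The left side of \eqref{6.3} is analytic
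near each point $it,$ $0\le t<t_2.$ By analytic continuation,
$$
J(h(it)/t)=t^{-1/2},\qquad0<t<t_2.
$$
By Lemma \ref{lem10}, $h(it)\ge w_*t$ as long as $t\le t_*$ and
$t<t_2.$ Therefore $t_2>t_*.$ For $t\in(t_*,t_2)$ we get
$0<h(it)/t<w_*.$ But $h(it)/t$ is a limit of the real numbers
$E_n(i\tau_n)/\tau_n$ with $\tau_n=tn^2.$ This contradicts Lemma
\ref{lem11}.
\end{proof}

\section{General discussion}

1. {\it Other weights.} For the lower bound in Theorem \ref{thm1} we
used only the size of $b_k$ and its analytic dependence on $k.$ Let
$0\le\alpha<2,$ and let $b_k=b(k),$ where $b$ is analytic for
$\re\nu>0$ and $|b(\nu)|\le M|\nu|^\alpha.$ With $b(n+t)^2$ in place of
$(n+t)^{2\alpha},$ the proof of Proposition \ref{prop7}(a) gives
$R_n\ge cM^{-1}n^{2-\alpha}.$ Some regularity in $k$ is necessary: for
$b_k=(2+(-1)^k)k^\alpha$ and $0\le\alpha<1$ one has
$R_n\asymp n^{1-\alpha}$ by \cite[Section 4]{ADM}.
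\vspace{3mm}

2. {\it A jump at $\alpha=0.$} As $\alpha\uparrow0,$ the matrices $B$
have norm at most $2$ and converge strongly to a matrix of norm $2.$ So
the limit in Theorem \ref{thm2} tends to $1/2,$ which is smaller than
$t_*.$ Thus $\lim R_n/n^2$ exists for all $\alpha\le0,$ but is
discontinuous at $\alpha=0.$
\vspace{3mm}

3. {\it An open question.} For $0<\alpha<2$ we have found the order of
$R_n,$ but we have not proved that $R_n/n^{2-\alpha}$ has a limit. The
obstruction to convergence was found on the real axis in Section
\ref{sec5} and on the imaginary axis in Section \ref{sec6}. For
$0<\alpha<2$ we do not know in which direction the nearest singularity
lies.

\end{document}
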